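# Information Disclosure and Promotion with Many Learning Sellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform knows the demand in its marketplace and commits to what it tells competing sellers and whom it promotes. Sellers price myopically and learn from feedback such as their own sales. For one seller and two states, Gur, Macnamara, Morgenstern and Saban showed that the optimal long-run surplus is a concave envelope. We characterize the optimum for any number of sellers, any finite state space, and arbitrary private feedback. It is the value of a static linear program over probability measures, and it is attained by privately promising each seller the distribution of his own future data. In the two-state Buy Box market with finite price grids, this value can be computed to any accuracy. For general demand it cannot. With two sellers who see both prices and their own sales, it is undecidable whether the value is at least $1-\varepsilon$ or at most $\varepsilon$, and the same holds when sellers are forward-looking and discount the future.

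## 1 Introduction

Most online marketplaces let sellers choose their prices and try to influence that choice indirectly. A platform can reward a low price with a prominent position, such as Amazon's Buy Box, and it can decide how much to reveal about the value of that position. The second instrument is fragile. Sellers watch their sales, and after enough sales they may know whatever the platform tried to withhold.

Gur, Macnamara, Morgenstern and Saban (2023), henceforth GMMS, showed how a platform can keep its informational advantage over a single myopic seller when demand has two possible states. The platform sends one signal and then *confounds* the seller, adjusting promotions so that a sale is equally likely in both states. For two sellers, GMMS compare three families of policies numerically and show that confounding both sellers is often infeasible. They do not determine the optimal policy, and they list markets with many competitors as an open direction.

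With competition, a belief about demand no longer summarizes the past. Each seller sees different sales and also learns from his rivals' prices, which reflect their sales. A promotion given to one seller alters the data of the others. The platform is therefore steering a hierarchy of beliefs that grows richer every period. The same difficulty arises whenever an information designer repeatedly faces several receivers who privately observe outcomes. This paper determines what such a designer can achieve in the long run.

### 1.1 Main Contributions

**Long-Run Optimality.** Theorem 1 shows that the optimal long-run average surplus is the value of a static linear program. An optimal policy privately gives each seller a *promise*, which is the exact distribution of the data he will see, and then keeps every promise. With one seller, the program reduces to the formula of GMMS.

**Competition for the Buy Box.** In the demand model of GMMS, all three of their policy families can be suboptimal, because it pays to keep secret which sellers are confounded. With $n$ symmetric sellers, a common price that can be sustained for one period with a relative margin of order $1/n$ can be sustained forever (Proposition 1). With finite price grids, finitely many promises come arbitrarily close to the optimum, and the value is computable (Theorem 2).

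**Limits of Policy Design.** For general demand, no finite formula can replace the program. Theorem 3 gives two-seller markets of a fixed size in which no algorithm can tell whether low prices can be sustained almost always or almost never. Every finite-horizon version of the myopic problem is a finite linear program, so the obstruction comes from learning over an unbounded horizon.

### 1.2 Related Literature

The single-seller formula belongs to the concavification tradition of Aumann and Maschler (1995) and Kamenica and Gentzkow (2011). Confounding in dynamic pricing was studied by Harrison, Keskin and Zeevi (2012). Static information design with several receivers is described by Bayes correlated equilibrium (Bergemann and Morris 2016). Its multistage versions (Myerson 1986; Makris and Renou 2023) have constraints that grow with the horizon. We identify the limit of such problems in a repeated market. Our optimal policies leave beliefs unchanged after the first signal, as in the belief-invariant correlation of Forges (2006) and Liu (2015).

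The closest work besides GMMS is Doval and Smolin (2025). They require a mechanism to remain incentive compatible after each agent is shown the allocation rule he would eventually learn. They state this static requirement for any number of agents and give it a dynamic foundation for one infinitely patient agent. Our promises apply the same idea to games. Our contribution is the dynamic upper bound with several agents who learn privately and from one another, together with its computational consequences. Bergemann et al. (2022) and Du et al. (2025) impose a related calibration condition in static auctions, where correlated private signals are also valuable.

The upper bound uses the Krylov–Bogolyubov averaging argument and Birkhoff's ergodic theorem (see Walters 1982). The undecidability proof combines the chain of types in Rubinstein's (1989) electronic mail game with the simulation of machines by affine maps (Moore 1990; Koiran, Cosnard and Garzon 1994). Long-run values are known to be uncomputable when a controller faces a hidden, changing state (Madani, Hanks and Condon 2003). Here the state is fixed and the platform observes it.

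## 2 Model

**Market.** There are $n$ sellers and a state $\theta$ in a finite set $\Theta$, drawn once from a prior $\mu_0$. Seller $i$ chooses prices from a compact metric space $P_i$, typically an interval or a finite grid. In each period:

- the sellers post a profile $p\in P=\prod_iP_i$;
- the platform makes a promotion decision $a$ in a finite set $A$;
- an outcome $y$ in a finite set $Y$ is drawn from $q(\cdot\mid\theta,p,a)$, independently of the past.

Expected payoffs in the period are $v_i(\theta,p,a)$ for seller $i$ and $W(\theta,p,a)$ for the platform. The functions $q$, $v_i$ and $W$ are continuous in $p$. We call $z=(p,a,y)$ the period's *record*, denote the space of records by $Z$, and also write $v_i(\theta,z)$ and $W(\theta,z)$.

**Feedback.** Seller $i$ observes only $f_i(z)$. Here $f_i$ is a continuous map into a compact metric space, and one of its coordinates is his own price.

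**The Dynamic Game.** The platform commits to a policy and then learns $\theta$. In each period $t=1,\dots,T$, it sends each seller a private message, the sellers post prices simultaneously, and the platform chooses $a$ after seeing these prices. Its messages and decisions may be random and may depend on $\theta$ and the entire past. When seller $i$ sets his price, his information $\mathcal F_{i,t}$ consists of his messages, his past feedback and his own random draws. All strategies are Borel maps between standard Borel spaces.

**Equilibrium and Value.** Fix discount factors $\delta\in[0,1]^n$. Given a policy, a strategy profile is an *equilibrium* if, for every $i$ and $t$, seller $i$ cannot raise
$$\mathbb E\sum_{s=t}^T\delta_i^{\,s-t}v_i(\theta,z_s)$$
by changing his strategy from period $t$ onward. The case $\delta=0$ is a *myopic equilibrium*. Let $V_T^\delta$ be the supremum of $\frac1T\mathbb E\sum_tW(\theta,z_t)$ over policies and equilibria, and write $V_T=V_T^0$.

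The supremum is over a nonempty set. The platform can reveal $\theta$ and fix $a$, and the sellers can repeat a Nash equilibrium of the one-period game, which exists by Glicksberg (1952).

**Example 1 (Buy Box).** Let $\Theta=\{L,H\}$. A consumer is impatient with probability $\phi_\theta$, where $0<\phi_L<\phi_H<1$. The platform features one seller or none, so $A=\{0,\dots,n\}$. Patient consumers consider all sellers, and impatient ones consider only the featured seller. Seller $i$ sells with probability
$$(1-\phi_\theta)\,c_i(p)+\phi_\theta\,r_i(p_i)\,\mathbf 1\{a=i\},$$
where $c_i$ and $r_i$ are the demands of the two kinds of consumer. Prices are nonnegative, and $v_i$ is $p_i$ times this probability. Each seller sees all prices and whether he sold. For $n=1,2$ these are the markets of GMMS.

### 2.1 Discussion of Model Assumptions

**Seller Behavior.** As in GMMS, the characterization concerns myopic sellers, and equilibrium selection favors the platform. Proposition 2 and Theorem 3 also cover forward-looking sellers. Our equilibrium notion is of Nash type: it places no requirement on play after a deviation.

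**Scope.** When $A$ is a singleton, the model is pure information design in a repeated Bayesian game. A platform that observes consumer characteristics is covered by letting $a$ be a rule contingent on them.

## 3 Preliminary Analysis

The platform's harshest response to a deviation is the decision that minimizes the deviator's payoff. Seller $i$'s advantage from posting $p_i$ instead of $p'$ is then
$$g_i(\theta,z,p')=v_i(\theta,p,a)-\min_{a'\in A}v_i(\theta,p',p_{-i},a').$$
This function is continuous. A seller can switch to $p'$ on any event in $\mathcal F_{i,t}$, so every myopic equilibrium satisfies
$$\mathbb E[g_i(\theta,z_t,p')\mid\mathcal F_{i,t}]\ge0\qquad\text{for all } i,t,p'.\tag{1}$$

Conversely, a platform that has drawn recommended prices and an intended decision can *enforce* the recommendations. If all sellers comply, it takes the intended decision. If exactly one deviates, it takes the decision that is worst for him. This gives a standard revelation principle. All proofs are in the Appendix.

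**Lemma 1 (Finite Horizons).** *If the price sets are finite, $V_T$ is the value of a finite linear program that can be computed from the primitives and $T$.*

This program has a constraint for every private history. The next section removes the histories.

## 4 Confounding with Many Sellers: Performance and Design

### 4.1 Plans and Promises

Let $Q_\theta$ be the set of distributions of $z$ under which $y$ has conditional law $q(\cdot\mid\theta,p,a)$. An element of $Q_\theta$ is a way of running one period in state $\theta$.

**Definition 1 (Plan).** A *plan* is the law $\gamma$ of a pair $(\theta,\pi)$ such that $\theta\sim\mu_0$ and $\pi\in Q_\theta$. Given $(\theta,\pi)$, draw $z\sim\pi$. The *value* of the plan is $\mathbb E\,W(\theta,z)$. Seller $i$'s *promise* $\nu_i$ is the distribution of $f_i(z)$ under $\pi$.

**Definition 2 (Obedience).** A plan is *obedient* if, for all $i$ and $p'$,
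$$\mathbb E[g_i(\theta,z,p')\mid\nu_i,p_i]\ge0\quad\text{almost surely.}$$

A Bayes correlated equilibrium conditions only on the recommendation $p_i$. Here the seller also knows his promise. The promise is correct for every realization of the state and of the other promises, so the data it generates teach him nothing further.

Let $V^*$ be the supremum of the values of obedient plans. It is the value of a linear program in $\gamma$:
$$
\begin{aligned}
V^*=\sup_{\gamma\text{ a plan}}\ &\iint W(\theta,z)\,\pi(dz)\,\gamma(d\theta,d\pi)\\
\text{s.t. }&\iint \psi(\nu_i,p_i)\,g_i(\theta,z,p')\,\pi(dz)\,\gamma(d\theta,d\pi)\ge0
\end{aligned}\tag{2}
$$
for all $i$, all $p'$, and all continuous $\psi\ge0$.

**Lemma 2 (Combining and Splitting Plans).**

*(i) Suppose $(\theta,\pi)$ is drawn together with signals $\sigma_1,\dots,\sigma_n$, where $\sigma_i$ determines $\nu_i$ and $z\sim\pi$ given all of these variables. If $\mathbb E[g_i(\theta,z,p')\mid\sigma_i,p_i]\ge0$ for all $i$ and $p'$, the plan is obedient. In particular, a mixture of obedient plans is obedient for the mixed prior.*

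*(ii) Suppose a random variable $S$ is a function of $\nu_i$ for each $i$. Then an obedient plan has the same prior and value as a finite mixture of obedient plans, on each of which $S$ is constant.*

### 4.2 Long-Run Optimal Surplus

**Theorem 1 (Characterization of the Long-Run Optimum).** *The supremum in (2) is attained, and*
$$\lim_{T\to\infty}V_T=\inf_TV_T=V^*.$$
*More precisely:*

*(i) Every obedient plan can be implemented by a myopic equilibrium, for every $T$, so that each $(\theta,z_t)$ has the plan's distribution of $(\theta,z)$. One private signal per seller, sent before the first period, suffices.*

*(ii) Along any sequence of myopic equilibria with $T\to\infty$, every limit point of the time-averaged distribution of $(\theta,z_t)$ is the distribution of $(\theta,z)$ under some obedient plan.*

The key idea for (ii) is to avoid tracking beliefs. We view the market from a uniformly random period and let $T\to\infty$, which produces a stationary process with an infinite past. By the ergodic theorem, a seller's past feedback reveals the long-run distribution of his feedback. That distribution serves as his promise. It is part of his information, so obedience follows from (1).

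When all sellers see the same data, the promises coincide and concavification returns. Let $W^C(\mu)$ be the supremum of the values of obedient plans for prior $\mu$ whose promises are nonrandom, with $W^C(\mu)=-\infty$ if there are none. Let $\operatorname{co}(W^C)$ be its concave envelope.

**Corollary 1 (Common Feedback).** *If $f_1=\dots=f_n$, then $V^*=\operatorname{co}(W^C)(\mu_0)$. In Example 1 with $n=1$, this is the formula in Theorem 1 of GMMS.*

## 5 Competition for the Buy Box

In this section we consider Example 1 with $r_i>0$. Prices are public, so each promise is a pair $(\lambda,x_i)$. Here $\lambda$ is the distribution of price profiles, common to all sellers, and $x_i(p)$ is seller $i$'s sale probability at profile $p$. The promises can be kept in state $\theta$ exactly when, for $\lambda$-almost every $p$,
$$x_i(p)\ge(1-\phi_\theta)c_i(p)\ \text{ for all }i,\qquad \sum_i\frac{x_i(p)-(1-\phi_\theta)c_i(p)}{r_i(p_i)}\le\phi_\theta.\tag{3}$$
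The $i$th summand divided by $\phi_\theta$ is the probability of featuring seller $i$.

Let $d_i(p_i)=\max_{p'}p'\,\mathbb E_\lambda[c_i(p',p_{-i})\mid p_i]$. Given $\lambda$, prices are independent of $\theta$, so obedience becomes
$$p_i\,\mathbb E_\lambda[x_i(p)\mid p_i]\ \ge\ \big(1-\mathbb E[\phi_\theta\mid\nu_i]\big)\,d_i(p_i).\tag{4}$$

### 5.1 Confounding a Random Subset of Sellers

GMMS compare three kinds of policy that hold prices constant: informing both sellers, confounding one and informing the other, and confounding both. All three can miss the optimum.

**Example 2.** Two symmetric sellers choose price 1 or 2. The states are equally likely, with $\phi_L=0.2$ and $\phi_H=0.8$. When both post 1, we have $c_i=0.325$ and $r_i=0.4$. A seller who alone posts 2 has $c_i=0.25$, and so earns $0.4$ in state $L$ and $0.1$ in state $H$ if he is not featured. The platform wants both prices to be 1.

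At these prices, (3) says that in state $L$ each seller sells at least $0.26$ and total sales are at most $0.6$. In state $H$, each sells at least $0.065$ and total sales are at most $0.45$.

None of the three policies sustains these prices in state $L$. An informed seller needs sales of $0.4$, which leaves his rival less than $0.26$. Confounding both sellers requires total sales of at least $0.52$ in state $H$.

Now promise $(0.3,0.3)$ in state $L$. In state $H$, promise $(0.3,0.15)$ or $(0.15,0.3)$ with equal probability. A seller promised $0.15$ knows that the state is $H$ and complies. A seller promised $0.3$ assigns probability $1/3$ to $H$, so deviating earns him $\frac23(0.4)+\frac13(0.1)=0.3$. The plan is obedient and sustains the low prices in both states.

The same device works better as the number of sellers grows. Consider a symmetric market and a common price $p>0$. Put
$$c=c_i(p,\dots,p),\qquad r=r_i(p),\qquad \kappa=\frac1p\max_{p'}p'c_i(p',p,\dots,p),$$
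where $p'$ is seller $i$'s own price. Average sales per seller, when someone is always featured, are $C_\theta=(1-\phi_\theta)c+\phi_\theta r/n$. Let $\bar C$ and $\bar\phi$ be the prior means of $C_\theta$ and $\phi_\theta$.

We assume $nc>r$. For two sellers, this is the condition under which GMMS (Proposition 5) show that confounding both is infeasible for small $\phi_L$.

**Proposition 1 (The Cost of Learning with Many Sellers).** *If all sellers post $p$ with probability one in a myopic equilibrium with $T=1$, then $\bar C\ge(1-\bar\phi)\kappa$. Conversely, if*
$$\bar C\ge(1-\bar\phi)\kappa+C_L/n,$$
*there is an obedient plan in which all sellers post $p$, some seller is always featured, and each seller has two possible promises.*

Since $C_L/\bar C\le(1-\phi_L)/(1-\phi_H)$, the extra margin is a fraction $O(1/n)$ of sales, whatever the demand functions. In this sense, learning costs the platform almost nothing in a large market.

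### 5.2 Computing the Optimum

**Theorem 2 (Computability for the Buy Box).** *In the Buy Box market with any number of sellers and finite price sets, $V^*$ is the supremum of the values of obedient plans with finite support. For rational primitives, an algorithm computes $V^*$ to any prescribed accuracy.*

The proof relies on a monotonicity in (4): every seller is easier to persuade when he believes more in $H$. Removing probability from state $L$ therefore violates no constraint, and it creates the slack needed to round promises to a grid.

### 5.3 Forward-Looking Sellers

The guarantee $V^*$ does not depend on the sellers being myopic. The next result extends the sellers' best-response property in Theorem 3 of GMMS to any number of sellers.

**Proposition 2 (Robustness to Patience).** *In the Buy Box market, every obedient plan can be implemented by an equilibrium for every $T$ and every $\delta\in[0,1]^n$. In particular, $V_T^\delta\ge V^*$.*

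## 6 The Limits of Policy Design

One might hope to reduce (2) to a finite-dimensional program in general. This is impossible even when sellers observe exactly what they observe in the two-seller model of GMMS.

**Theorem 3 (Uncomputability).** *Fix a rational $\varepsilon\in(0,1/2)$. There are an undecidable set $\mathcal H\subset\mathbb N$ and a computable sequence of markets $(\mathcal M_w)_{w\in\mathbb N}$ with rational primitives such that, for every $\delta\in[0,1)^2$:*

*(i) if $w\notin\mathcal H$, then $V_T^\delta\ge1-\varepsilon$ for all $T$;*

*(ii) if $w\in\mathcal H$, then $\limsup_T V_T^\delta\le\varepsilon$.*

*Each market has two sellers, finitely many prices, one consumer per period, and $W\in\{0,1\}$. The platform chooses which seller to feature. Each seller earns his revenue and sees both prices and his own sales. The markets differ only in seller 1's demand in one state.*

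The key ideas are as follows. In a state where a high price is attractive, a seller keeps his price low only if his promise is also made in a state where it is unattractive. Keeping the promise in that second state fixes the promotion probabilities, and hence the rival's promise. We arrange demand so that the rival then needs a further state of this kind, and so on. Every two links of the resulting chain perform one step of a counter machine. An infinite chain fits within the prior because its probabilities can decrease geometrically. If the machine halts, the chain ends and all of it unravels.

**Corollary 2.** *For two-seller markets with finite price sets:*

*(a) No algorithm approximates $V^*$ within a fixed error below $1/2$, even when $W\in\{0,1\}$.*

*(b) $V^*$ need not be a semialgebraic function of the primitives, even for fixed sets of states and prices.*

*(c) No algorithm finds, for every market, a horizon $T$ with $V_T\le V^*+1/4$.*

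*(d) For every $\varepsilon>0$ there is a three-state market with $V^*\ge1-\varepsilon$ in which every obedient plan with finitely many promises has value at most $\varepsilon$.*

*Moreover, (a) holds for pure information design, where $A$ is a singleton, with three receivers.*

By contrast, the envelope in Corollary 1 is semialgebraic when price sets are finite.

## 7 Concluding Remarks

**Summary.** In the long run, a platform facing myopic learning sellers can do no better than tell each seller what data he will see and then deliver it. This principle holds for any number of sellers and any feedback. The resulting program is computable for the two-state Buy Box market and uncomputable in general.

**Design Implication.** A platform that cannot confound all its sellers need not give up its informational advantage. It can inform a random subset in the favorable state and give the others the sales they would have had in the unfavorable one.

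**Future Research Directions.** Theorem 2 gives no bound on running time. Theorem 3 uses many states and a demand that is not monotone in the rival's price, and we do not know whether it holds with two states. Against forward-looking sellers the platform may be able to exceed $V^*$, and we have not characterized that optimum.

## Appendix: Proofs

### A.1 Proof of Lemma 1

The variables are the probabilities of the sequences $(\theta,z_1,\dots,z_T)$. We impose three families of linear constraints:

- $\theta$ has law $\mu_0$;
- $y_t$ has law $q(\cdot\mid\theta,p_t,a_t)$ given $\theta$, the earlier records and $(p_t,a_t)$;
- $g_i(\theta,z_t,p')$ has nonnegative expectation on each event that fixes seller $i$'s past feedback and current price.

By (1), every myopic equilibrium satisfies these constraints.

Conversely, take a feasible law. The platform draws $(p_t,a_t)$ from its conditional law given $\theta$ and the earlier records, recommends $p_{i,t}$ to seller $i$, and enforces the recommendations. Seller $i$ then knows only his past feedback and his recommendation, so compliance is a myopic equilibrium. ∎

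### A.2 Proof of Lemma 2

Part (i) is the tower property. For a mixture, let $\sigma_i$ consist of $\nu_i$ and the label of the component.

For (ii), since $S$ is a function of $\nu_i$, obedience gives $\mathbb E[\psi(\nu_i,p_i)g_i(\theta,z,p')\mid S]\ge0$ almost surely. Apply this to countable dense sets of $\psi$ and $p'$. It follows that the conditional plan given $S=s$ is obedient, for its own prior, for almost every $s$.

The prior and value of this conditional plan form a bounded random vector in $\mathbb R^{|\Theta|+1}$. Its mean is the prior and value of the original plan. The mean of such a vector lies in the convex hull of any set that has probability one, which gives the finite mixture. ∎

### A.3 Proof of Theorem 1

**Part 1 (Implementation).** Fix an obedient plan. Given $\theta$, the platform draws $\pi$, and then draws $(p_t,a_t)_{t\le T}$ independently from the $(p,a)$-marginal of $\pi$. It tells seller $i$ his promise $\nu_i$ and his recommended prices, either all at the start or period by period. It enforces the recommendations.

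Suppose all sellers comply. Since $\pi\in Q_\theta$, the records are i.i.d. with law $\pi$ given $(\theta,\pi)$. Fix $i$ and $t$, and let $X=(f_i(z_s))_{s\ne t}$. Given $(\theta,\pi,z_t)$, the vector $X$ has law $\nu_i^{\otimes(T-1)}$, which depends only on $\nu_i$.

Apart from his own random draws, seller $i$'s information contains $(\nu_i,p_{i,t})$ and is contained in $(\nu_i,p_{i,t},X)$. The conditional law of $(\theta,z_t)$ given $\mathcal F_{i,t}$ is therefore its conditional law given $(\nu_i,p_{i,t})$.

By obedience and continuity in $p'$, almost surely $\mathbb E[g_i(\theta,z_t,p')\mid\mathcal F_{i,t}]\ge0$ for all $p'$ simultaneously. Under enforcement, this quantity is the loss from posting $p'\ne p_{i,t}$. Compliance is thus a myopic equilibrium, which proves (i).

**Part 2 (Limits of equilibria).** The following lemma proves (ii). Its part (b) is needed for Theorem 3.

**Lemma 3.** *Fix $\delta\in[0,1)^n$ and a sequence of policies and equilibria with $T\to\infty$. Along a subsequence, the time-averaged law of $(\theta,z_t)$ converges weakly to the law of $(\theta,z)$ under a plan with the following properties.*

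*(a) If $\delta=0$, the plan is obedient.*

*(b) For every $i$ and $h\in P_i$, with $\omega_i(\theta)=\min_{p_{-i},a}v_i(\theta,h,p_{-i},a)$,*
$$\mathbb E[v_i(\theta,z)-\omega_i(\theta)\mid\nu_i]\ge0.$$

*Proof.* **Step 1 (A stationary limit).** Set $z_t$ equal to a fixed record for $t\notin\{1,\dots,T\}$. Let $\tau$ be uniform on $\{1,\dots,T\}$ and independent of play. Consider the law of $(\theta,(z_{\tau+s})_{s\in\mathbb Z})$ on the compact metrizable space $\Theta\times Z^{\mathbb Z}$.

Along a subsequence, these laws converge weakly. Each differs from its time shift by at most $2/T$ in total variation, so the limit is shift invariant. We write $(\theta,(z_s)_{s\in\mathbb Z})$ for a process with the limit law. The time-averaged law of $(\theta,z_t)$ converges to the law of $(\theta,z_0)$.

**Step 2 (The plan).** Let $\mathcal I$ be the shift-invariant $\sigma$-field, with respect to which $\theta$ is measurable. Let $\pi$ be the conditional law of $z_0$ given $\mathcal I$. By stationarity, every $z_s$ has law $\pi$ given $\mathcal I$, and hence given $(\theta,\pi)$.

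Let $\pi^\ell$ be the empirical distribution of $z_{-\ell},\dots,z_{-1}$. Birkhoff's theorem says that the time averages of a bounded function converge almost surely to its conditional expectation given $\mathcal I$. Applied to a countable dense subset of $C(Z)$, it gives $\pi^\ell\to\pi$ weakly, almost surely. Hence the empirical distribution $\nu_i^\ell$ of $f_i(z_{-\ell}),\dots,f_i(z_{-1})$ converges to $\nu_i$.

**Step 3 (Feasibility).** For $b\in C(P\times A)$ and $y^*\in Y$, define
$$D(\theta,z)=b(p,a)\big(\mathbf 1\{y=y^*\}-q(y^*\mid\theta,p,a)\big).$$
In each finite game, the variables $D(\theta,z_t)$ are martingale differences bounded by $\|b\|_\infty$. The average of $\ell$ consecutive ones has second moment at most $\|b\|_\infty^2/\ell$.

Since $D$ is continuous and $\Pr(\tau\le\ell)\to0$, the bound passes to the limit:
$$\mathbb E\Big[\Big(\int D(\theta,\cdot)\,d\pi^\ell\Big)^2\Big]\le\|b\|_\infty^2/\ell.$$
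Letting $\ell\to\infty$ gives $\int D(\theta,\cdot)\,d\pi=0$ almost surely. Taking countably many $b$ shows that $\pi\in Q_\theta$ almost surely. Thus the law of $(\theta,\pi)$ is a plan.

**Step 4 (Obedience).** Let $\delta=0$ and let $\psi\ge0$ be continuous. In period $t>\ell$ of a finite game, seller $i$ knows his current price and the empirical distribution of his last $\ell$ observations. Averaging (1) over $t$ and passing to the limit gives
$$\mathbb E\big[\psi(\nu_i^\ell,p_{i,0})\,g_i(\theta,z_0,p')\big]\ge0.$$
Let $\ell\to\infty$. Bounded convergence gives the constraints of (2), which proves (a).

**Step 5 (Discounting).** Put $G=v_i-\omega_i$. On any event in $\mathcal F_{i,t}$, seller $i$ can switch to $h$ for the rest of the game. Hence
$$\mathbb E\Big[\sum_{s=0}^{T-t}\delta_i^sG(\theta,z_{t+s})\Bigm|\mathcal F_{i,t}\Big]\ge0.$$
Multiply by a continuous function $\psi\ge0$ of the empirical distribution of his last $\ell$ observations, and average over $t$. Extending the sum to infinity changes the average by $O(1/T)$, and the infinite sum is continuous on $\Theta\times Z^{\mathbb Z}$. Letting $T\to\infty$ and then $\ell\to\infty$ gives
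$$0\le\mathbb E\Big[\psi(\nu_i)\sum_{s\ge0}\delta_i^sG(\theta,z_s)\Big]=\frac{\mathbb E[\psi(\nu_i)G(\theta,z_0)]}{1-\delta_i}.$$
The equality holds because each $z_s$ has law $\pi$ given $(\theta,\pi)$. This proves (b). ∎

**Part 3 (Conclusion).** Part 1 gives $V_T\ge V^*$ for every $T$. Apply Lemma 3 to myopic equilibria whose values converge to $\limsup_TV_T$. This yields an obedient plan with value $\limsup_TV_T$. Hence $V_T\to V^*$, and this plan is optimal. ∎

### A.4 Proof of Corollary 1

Lemma 2(ii), with $S$ the common promise, gives $V^*\le\operatorname{co}(W^C)(\mu_0)$. Lemma 2(i) gives the reverse inequality.

Now take Example 1 with $n=1$, an interior prior, and a nonrandom promise. Replace $\pi$ by $\mathbb E[\pi\mid\theta]$. At almost every recommended price, the sale probability is the same in both states, and the seller weakly prefers that price to every unpromoted one. These are the two constraints of the program in §4.3 of GMMS.

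The plan's value is therefore an average of feasible values of that program. Conversely, each feasible point of the program defines such a plan. At degenerate priors, the confounding constraint is absent from both problems. ∎

### A.5 Proof of Proposition 1

With $T=1$, inequality (1) requires each seller's expected sales to be at least $(1-\bar\phi)\kappa$. Total expected sales are at most $n\bar C$. This proves the first claim.

For the second, put $x_{\min}=(1-\phi_H)\kappa$. The hypothesis gives
$$\kappa\le\frac{\bar C}{1-\bar\phi}=c+\frac{\bar\phi}{1-\bar\phi}\,\frac rn\le\frac{C_H}{1-\phi_H},$$
so $x_{\min}\le C_H$. Also $C_H<C_L$, because $nc>r$. Let $k\in\{1,\dots,n\}$ be the least integer such that
$$kx_{\min}+(n-k)C_L\le nC_H.$$

In state $L$, promise every seller $C_L$. In state $H$, choose $k$ sellers uniformly at random and promise each of them
$$x_H=\frac{nC_H-(n-k)C_L}{k}\in[x_{\min},C_L).$$
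Promise the others $C_L$. Since $\kappa\ge c$, the first part of (3) holds. The second holds with equality.

A seller promised $x_H$ knows that the state is $H$, and he complies because $x_H\ge x_{\min}$. For the other promise, note that
$$\mathbb E[x_i-(1-\phi_\theta)\kappa]=\bar C-(1-\bar\phi)\kappa\ge C_L/n.$$
The event $\{x_i=x_H\}$ contributes at most $\frac kn(x_H-x_{\min})$ to this expectation. By the minimality of $k$, we have $k(x_H-x_{\min})<C_L-x_{\min}\le C_L$. The event $\{x_i=C_L\}$ therefore contributes a nonnegative amount, which is (4). ∎

### A.6 Proof of Theorem 2

Take an optimal plan. By Lemma 2(ii) with $S=\lambda$, it suffices to approximate an obedient plan with nonrandom $\lambda$, for an arbitrary prior.

Such a plan is a law of $(\theta,x)$ with $x_i\in[0,1]^{\operatorname{supp}\lambda}$. Given $\theta$, the feasible set (3) is convex and the platform's payoff is affine in $x$. Let $\beta_i(x_i)=\Pr(H\mid x_i)$. Condition (4) reads $\beta_i(x_i)\ge\tau_i(x_i)$, where
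$$\tau_i(x_i)=\max\Big\{0,\ \max_{p_i}\frac{1-\phi_L-p_i\mathbb E_\lambda[x_i(p)\mid p_i]/d_i(p_i)}{\phi_H-\phi_L}\Big\}.$$
The inner maximum is over recommended prices with $d_i(p_i)>0$. The function $\tau_i$ is convex and Lipschitz.

Call $x_i$ *safe in $L$* if $\tau_i(x_i)=0$, and *safe in $H$* if $\tau_i(x_i)\le1$. A seller with a safe promise complies even if he is told the state. Almost every promise is safe in $H$.

Fix $\eta\in(0,1/2)$. Call $x_i$ *exposed* if $\tau_i(x_i)\ge\eta$ and $\beta_i(x_i)\le1-\eta$.

**Step 1 (Creating slack).** Let $B_\eta$ be the event that $\theta=L$ and some promise is neither exposed nor safe in $L$. As $\eta\downarrow0$, these events decrease to a subset of $\{\theta=L,\ \beta_i(x_i)=1\text{ for some }i\}$, which is null. Hence $\Pr(B_\eta)\to0$.

Delete $B_\eta$, and multiply the remaining measure in state $L$ by $1-\eta$. Now every promise is exposed or safe in the true state. An exposed promise has $\beta_i\in[\eta,1-\eta]$, and its posterior on $H$ under the reduced measure is at least
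$$\frac{\beta_i}{1-\eta(1-\beta_i)}\ge\beta_i+\eta\beta_i(1-\beta_i)\ge\tau_i(x_i)+\eta^3.$$

**Step 2 (Rounding exposed promises).** An exposed promise has $\beta_i<1$. Almost surely it therefore satisfies the state-$L$ bound $x_i(p)\ge(1-\phi_L)c_i(p)$.

Round each of its coordinates down to the grid $(1-\phi_L)c_i(p)+\xi\mathbb Z_{\ge0}$. This preserves (3) in both states. Choose $\xi\in(0,\eta]$ so small that each $\tau_i$ rises by at most $\eta^3$.

**Step 3 (Averaging safe promises).** Partition the outcomes according to the state, the set of exposed sellers, and their rounded promises. There are finitely many cells. In each cell, replace the other sellers' promises by their conditional means. By convexity, (3) is preserved and these promises remain safe. The platform's expected payoff is unchanged.

**Step 4 (Obedience).** Tell an exposed seller only that he is exposed and what his rounded promise is. His posterior is an average of the posteriors from Step 1, each of which is at least the value of $\tau_i$ at the rounded promise. So he complies.

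Tell every other seller the state and his promise. He complies because the promise is safe. On the deleted probability, reveal $L$ and recommend a one-period Nash equilibrium with $a=0$.

By Lemma 2(i), the resulting finite plan is obedient. Its value differs from the original by $O(\Pr(B_\eta)+\eta)$, which tends to zero. This proves the first claim.

**Step 5 (The algorithm).** For an integer $k$ and a rational $v$, the statement "some obedient plan with at most $k$ atoms has value at least $v$" is a first-order sentence about real numbers. Such sentences are decidable (Tarski 1951). By Lemma 1, each $V_T$ is computable.

Enumerate triples $(k,v,T)$ until the statement is true and $V_T-v$ is below the prescribed accuracy. Then $v\le V^*\le V_T$. The search ends by the first claim and Theorem 1. ∎

### A.7 Proof of Proposition 2

Implement the plan as in Part 1 of A.3, with recommendations sent period by period. From the period of the first deviation onward, the platform features nobody but continues to draw recommendations from $\lambda$. Sellers always comply.

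Suppose seller $i$ first deviates in period $t$, and consider a period $s\ge t$. Given his information in that period, the rivals' prices have law $\lambda(\cdot\mid p_{i,s})$ and are independent of $\theta$, where $p_{i,s}$ is his recommendation. His expected revenue is therefore at most
$$\mathbb E[(1-\phi_\theta)d_i(p_{i,s})\mid\mathcal F_{i,s}].$$

Now condition on $\mathcal F_{i,t}$, at which point his belief about $\theta$ is still the one given by $\nu_i$. The bound becomes
$$\big(1-\mathbb E[\phi_\theta\mid\nu_i]\big)\,\mathbb E[d_i(p_{i,s})\mid\mathcal F_{i,t}].$$
By (4), this is at most his expected revenue in period $s$ under compliance. The deviation gains nothing in any period, so it is unprofitable for every $\delta_i$. ∎

### A.8 Proof of Theorem 3

**Step 1 (The machine).** A two-counter machine has instructions $1,\dots,J$, each of one of three forms:

- add one to a specified counter and go to a specified instruction;
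- test whether a specified counter is zero, subtract one if it is not, and go to an instruction that depends on the result;
- halt.

There is a fixed machine for which the set $\mathcal H$ of $w$ such that it halts from instruction 1 with counters $(w,0)$ is undecidable (Minsky 1967, Chapter 14).

Encode the configuration with instruction $j$ and counters $(w_1,w_2)$ by
$$u=\Big(\frac{2j+2^{-w_1}}{2J+1},\ 2^{-w_2}\Big)\in[0,1]^2.$$
An addition instruction defines one *transition*, and a test defines two. A transition acts on each number $t=2^{-w_k}$ as follows.

| Operation on counter $k$ | Domain | Map |
|---|---|---|
| none | $[0,1]$ | $t$ |
| add one | $[0,1]$ | $t/2$ |
| found to be zero | $\{1\}$ | $t$ |
| subtract one | $[0,1/2]$ | $2t$ |

In the coordinates $u$, each transition $e$ thus has closed rational intervals $I_e^k\subset[0,1]$ and increasing affine maps $F_e^k:I_e^k\to[0,1]$, for $k=1,2$.

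The intervals $[2j,2j+1]$ are disjoint. So the code $u$ of a configuration lies in $I_e^1\times I_e^2$ exactly when the machine performs $e$ from that configuration, and then $(F_e^1(u^1),F_e^2(u^2))$ encodes the next one. Let $u_0,u_1,\dots$ encode the run on input $w$, and let $e_0,e_1,\dots$ be its transitions.

**Step 2 (The market).** The states are *start*, *copy*, and the transitions. The prior gives *start* probability $1-\varepsilon$ and divides $\varepsilon$ equally among the other states. For $k=1,2$, define segments in the plane by
$$\Lambda^k_{\text{start}}=\{(u_0^k,2)\},\qquad\Lambda^k_{\text{copy}}=\{(s,s):0\le s\le1\},\qquad\Lambda^k_e=\{(s,F_e^k(s)):s\in I_e^k\}.$$

Choose an integer $m\ge12$ with $4/(m-4)\le\varepsilon/|\Theta|$, and put $K=2(m^2+m+1)$. Each seller has $m$ *low* prices $K,\dots,K^m$ and a *high* price $h=K^{m+1}$.

A profile is *low* if both prices are low. A low profile has *class* 1 if the prices differ and class 2 if they are equal. Let $W=1$ at low profiles and $W=0$ otherwise.

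At a low profile of class $k$, let $(s,s')$ be the upper right endpoint of $\Lambda_\theta^k$ if seller 1 is featured, and the lower left endpoint if seller 2 is featured. Expected revenues are
$$v_1=2+m\mathbf 1\{k=1\}+s,\qquad v_2=m^2+m\mathbf 1\{k=2\}-s'.$$
A seller who posts a low price against $h$ earns 1. A seller who posts $h$ earns $\omega_i(\theta)$, whatever else happens:

| | *start* | *copy* | transitions |
|---|---|---|---|
| $\omega_1$ | $m+4$ | $m+4$ | $4$ |
| $\omega_2$ | $m^2-1$ | $2$ | $m^2+m+1$ |

The consumer buys from seller $i$ with probability $v_i/p_i$. Since $1\le v_i\le K/2$, these probabilities sum to at most one, and each is strictly decreasing in the seller's own price. Being featured weakly raises a seller's demand. The input $w$ enters only through $u_0$.

**Step 3 (The machine does not halt).** Put $\rho=4/m$. We build a plan from disjoint events $E_0,E_1,\dots$ with $\Pr(E_l)=(1-\varepsilon)\rho^l$. Each event carries a state and two points $u,u'\in\mathbb R^2$:

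| Event | State | $u$ | $u'$ |
|---|---|---|---|
| $E_0$ | *start* | $u_0$ | $(2,2)$ |
| $E_{2j+1}$ | $e_j$ | $u_j$ | $u_{j+1}$ |
| $E_{2j+2}$ | *copy* | $u_{j+1}$ | $u_{j+1}$ |

The events other than $E_0$ have total probability at most $\rho/(1-\rho)\le\varepsilon/|\Theta|$, so they fit within the prior. On the remaining probability, the platform reveals the state and recommends $(h,h)$, which is an equilibrium in every state.

On each $E_l$, prices are uniform over the low profiles. At a profile of class $k$, the platform randomizes whom it features so that $(s,s')$ has mean $(u^k,u'^k)$. This is possible because that point lies on $\Lambda_\theta^k$.

Seller 1's promise is determined by $u$, and seller 2's by $u'$. So we can give seller 1 the same signal on $E_{2j}$ and $E_{2j+1}$. We can give seller 2 the same signal on $E_{2j+1}$ and $E_{2j+2}$, and a separate signal on $E_0$.

Whichever low price a seller posts, class 2 has probability $1/m$. Switching to another low price cannot help him, because enforcement gives him the lowest revenue available in each class. It remains to consider deviations to $h$.

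- Seller 1 earns at least $m+1$ in expectation. His advantage over $h$ is at least $-3$ on $E_{2j}$ and at least $m-3$ on $E_{2j+1}$. We have $-3+\rho(m-3)\ge0$ because $m\ge12$.
- Seller 2 earns $m^2-1=\omega_2$ on $E_0$, and at least $m^2$ on the other events. His advantage is at least $-(m+1)$ on $E_{2j+1}$ and at least $m^2-2$ on $E_{2j+2}$. We have $-(m+1)+\rho(m^2-2)>0$.

By Lemma 2(i), the plan is obedient. Its value is at least $1-\varepsilon$.

Implement it as in Part 1 of A.3, with recommendations sent period by period. After any deviation, recommend $h$ to both sellers forever. By obedience, a seller gains nothing in the period of his first deviation. In each later period he earns at most $\omega_i(\theta)$. Given his information at the time of the deviation, this has mean $\mathbb E[\omega_i(\theta)\mid\nu_i]$, which is at most $\mathbb E[v_i\mid\nu_i]$ by obedience with $p'=h$. Compliance is therefore an equilibrium for every $\delta$, and (i) follows.

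**Step 4 (The machine halts).** By Lemma 3(b), there is a plan with value $\limsup_TV_T^\delta$ that satisfies $\mathbb E[\Sigma_i\mid\nu_i]\ge0$, where
$$\Sigma_i=\int\big(v_i(\theta,z)-\omega_i(\theta)\big)\,\pi(dz).$$
We use this inequality in the following form.

$(\ast)$ *An event that is determined by $\nu_i$, and on which $\Sigma_i<0$ almost surely, is null.*

Profiles at which seller $i$ posts $h$ contribute zero to $\Sigma_i$. Profiles at which only his rival posts $h$ contribute negatively.

The price distribution $\lambda$ is determined by either promise. For a low profile $p$ of class $k$ with $\lambda(p)>0$, let $(s(p),s'(p))$ be the mean of $(s,s')$ under $\pi$ given $p$. This point lies on $\Lambda_\theta^k$. Its first coordinate is determined by $\nu_1$ and its second by $\nu_2$. Moreover, $s'(p)=2$ exactly when $\theta=$ *start*.

We first rule out the use of only one class.

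- The event that $\lambda$ charges class 2 but not class 1 is null by $(\ast)$, since class 2 gives $v_1\le3<\omega_1$.
- The event that $\theta=$ *start* and $\lambda$ charges class 1 but not class 2 is determined by $\nu_2$. It is null by $(\ast)$, since there $v_2=m^2-2<\omega_2$ at class 1 profiles.

Let $\Gamma$ be the event that $\lambda$ charges both classes. If $\Pr(\Gamma,\ \theta=\textit{start})=0$, then low profiles never occur in state *start*, and the value is at most $\varepsilon$. Suppose instead that this probability is positive.

On $\Gamma$, let $p^k$ be the first profile of class $k$ charged by $\lambda$, in some fixed order. Define
$$u=(s(p^1),s(p^2)),\qquad u'=(s'(p^1),s'(p^2)).$$
Then $u$ is determined by $\nu_1$ and $u'$ by $\nu_2$.

We claim that, for every $j$, the machine makes at least $j$ transitions and $\Pr(\Gamma,\ u=u_j)>0$. For $j=0$, this holds because $u=u_0$ in state *start*. Assume the claim for $j$.

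On $\Gamma$, we have $\Sigma_1<0$ in states *start* and *copy*, because $v_1\le m+3$ at low profiles. By $(\ast)$, the event $\Gamma\cap\{u=u_j\}$ meets some transition state $e$ with positive probability. This forces $u_j\in I_e^1\times I_e^2$. So the machine performs $e$, and $u'=u_{j+1}$ on that intersection.

The event $\Gamma\cap\{u'=u_{j+1}\}$ thus has positive probability. It is determined by $\nu_2$ and excludes *start*. On it, $\Sigma_2<0$ in every transition state, because $v_2\le m^2+m$ at low profiles. By $(\ast)$, it meets *copy* with positive probability, and there $u=u'=u_{j+1}$. This proves the claim for $j+1$.

The claim says that the machine never halts, a contradiction. This proves (ii). ∎

### A.9 Proof of Corollary 2

(a) Choose $\varepsilon$ so that the error is below $1/2-\varepsilon$. An approximation algorithm would then decide $\mathcal H$.

(b) The primitives of $\mathcal M_w$ are affine in the scalar $2^{-w}$. If $V^*$ were semialgebraic, the scalars with $V^*>1/2$ would form a finite union of points and intervals. Then $\mathcal H$ would be finite or cofinite, and hence decidable.

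(c) Take $\varepsilon=1/4$. At such a horizon, $V_T\le1/2$ if $w\in\mathcal H$ and $V_T\ge3/4$ otherwise. By Lemma 1, this would decide $\mathcal H$.

(d) We may take $\varepsilon$ rational and below $1/2$. Apply the construction to the machine whose only instruction adds one to the second counter and repeats. It has one transition, so the market has three states, and Step 3 gives $V^*\ge1-\varepsilon$. Every obedient plan satisfies $(\ast)$. By Step 4, if its value exceeds $\varepsilon$, then each of the distinct points $u_j$ occurs as $u$ with positive probability. Seller 1 then has infinitely many promises.

For pure information design, replace the platform's decision by a third receiver with payoff zero. He chooses a pair $(b^1,b^2)\in\{1,2\}^2$ that the sellers do not observe, and seller $b^k$ is featured at profiles of class $k$. In Step 3, the platform recommends this pair independently of prices, given the event $E_l$. A switch between low prices then leaves expected revenue unchanged, so the plan remains obedient. Step 4 uses only that $(s(p),s'(p))$ lies on $\Lambda_\theta^k$ and what the two sellers observe, so it is unchanged. ∎
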